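\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\overline{\operatorname{ran}}\,}

\begin{document}

\title{The expected signature of Brownian motion stopped on the boundary of a domain is of exact geometric order}
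\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The expected signature of Brownian motion up to its exit from a bounded domain of $\R^d$, $d\ge2$, is known to have a positive and finite radius of convergence. We determine the size of its levels. For every bounded domain and all the usual tensor norms, the even levels lie between two constant multiples of $R^{-n}$, with a radius $R$ that does not depend on the starting point. In the Hilbert--Schmidt norm we obtain an asymptotic equivalent. In the projective norm, $R$ is the infimum of the norms of the matrix developments whose Dirichlet problem is singular, and it is comparable to $\sqrt{\mu/d}$ with absolute constants, where $\mu$ is the first Dirichlet eigenvalue. For the disc, $R$ is strictly smaller than the known pole of the hyperbolic development. The proofs rest on a family of compact transfer operators, which we show to be irreducible and of period at most two.
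\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded domain, that is, a non-empty bounded connected open set. No regularity of the boundary is assumed. Let $B$ be a Brownian motion started at $z\in\Omega$, and let $\tau$ be its exit time from $\Omega$. The moments of $\tau$ are well understood: $\E^z[\tau^n]/n!$ is asymptotic to a multiple of $(2/\mu)^n$, where $\mu$ is the first Dirichlet eigenvalue of $-\Delta$. The starting point affects only the constant.

The corresponding moments of the stopped path are the expected Stratonovich iterated integrals
\[
 \Phi_n(z):=\E^z\Big[\int_{0<t_1<\dots<t_n<\tau}\circ\, dB_{t_1}\otimes\dots\otimes\circ\, dB_{t_n}\Big]\in(\R^d)^{\otimes n}.
\]
Together they form the \emph{expected signature} $\Phi(z)$. Its \emph{radius of convergence} is that of the series $\sum_n\|\Phi_n(z)\|\lambda^n$. Chevyrev and Lyons \cite{CL16} showed that an expected signature with infinite radius determines the law of the signature, which drew attention to the following question.
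\begin{center}
 How large is $\Phi_n(z)$ as $n\to\infty$?
\end{center}

Lyons and Ni \cite{LN15} found a system of PDEs for $\Phi$ and deduced a geometric upper bound on smooth domains. Boedihardjo, Diehl, Mezzarobba and Ni \cite{BDMN21} proved that the radius is finite at the centre of the unit disc. They did so by locating a pole, between $2.82$ and $2.83$, of the hyperbolic development of \cite{HL10}. Li and Ni \cite{LN22} extended finiteness to all points of $C^{2,\alpha}$ domains in dimensions $2\le d\le8$, and a series representation for the disc was given in \cite{BHW23}. The strongest result we know of is due to Zhao \cite[Section 19]{Zha26}: the radius is positive and finite for every bounded open set in every dimension $d\ge2$. Zhao's estimate holds for general stopping times. For exit times it places the radius in the coordinate $\ell^1$ norm in the interval
\begin{equation}\label{eq:zhao}
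 \big[\sqrt\mu/(4d),\ \sqrt{8\mu}\,\big].
\end{equation}
The same paper shows that the expected signature nevertheless determines the law of the signature; see also \cite{LLN26}. In these results the lower bounds on $\|\Phi_n(z)\|$ hold along an unspecified subsequence and differ from the upper bounds by an exponential factor. We close this gap.

Since the radius depends on the tensor norms, we treat all the usual ones at once. Norms $\|\cdot\|$ on the spaces $(\R^d)^{\otimes n}$, with dual norms $\|\cdot\|_*$, are called \emph{admissible} if
\[
 \|a\otimes b\|\le\|a\|\,\|b\|\quad\text{and}\quad\|a\otimes b\|_*\le\|a\|_*\|b\|_*\qquad\text{for all tensors }a,b.
\]
Examples are the projective norm $\|\cdot\|_\pi$ over Euclidean $\R^d$, which is the one used in \cite{BDMN21,LN22}, the injective norm, and the coordinate $\ell^p$ norms $\|\cdot\|_p$. The case $p=2$ is the Hilbert--Schmidt norm.

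A \emph{development} is a linear map $M$ from $\R^d$ to the operators on a finite-dimensional complex normed space $X$. We put $M_i=M(e_i)$ and $\|M\|=\sup_{|x|=1}\|M(x)\|$. We call $M$ \emph{resonant} if
\begin{equation}\label{eq:resonant}
 \sum_{i=1}^d(\partial_i+M_i)^2F=0
\end{equation}
has a non-zero solution $F\in H^1_0(\Omega;X)$.

\begin{theorem*}
Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded domain, and fix admissible norms.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a number $R\in(0,\infty)$ such that, for every $z\in\Omega$, there are constants $c(z),C(z)>0$ with
\begin{equation}\label{eq:main}
 c(z)R^{-n}\le\|\Phi_n(z)\|\le C(z)R^{-n}\qquad\text{for all even }n.
\end{equation}
For large odd $n$, either $\Phi_n(z)$ always vanishes or \eqref{eq:main} always holds. The latter is the case if the law of $B_\tau-z$ is not symmetric. In particular, $R$ is the radius of convergence at every $z$.
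\end{enumerate}
Write $R_\pi$, $R_1$, $R_2$ for the value of $R$ in the norms $\|\cdot\|_\pi$, $\|\cdot\|_1$, $\|\cdot\|_2$.
\begin{enumerate}[label=\textup{(\roman*)},start=2]
\item The sequence $R_2^n\|\Phi_n(z)\|_2$ converges exponentially fast along the even integers and along the odd integers. The number $R_2^{-2}$ is the spectral radius of the compact map $Z\mapsto\sum_iT_iZT_i^*$, with $T_i$ given by \eqref{eq:T}.
\item One has $R_\pi=\inf\{\|M\|:M\text{ is a resonant development}\}$.
\item One has
\[
 (\sqrt2-1)\sqrt{\frac\mu d}\le R_1\le R_\pi\le\frac{\sqrt\mu}{\sqrt d-1},\qquad
 \frac{\sqrt\mu}{1+\sqrt{1+\sqrt d}}\le R_2\le\frac{d^{1/4}\sqrt\mu}{\sqrt d-1}.
\]
\item For the planar unit disc, $1.40<R_\pi<2.53$.
\end{enumerate}
\end{theorem*}

Part (iii) says that the method of \cite{BDMN21} gives the exact radius once all developments are allowed. Part (v) shows that the pole found there is not the radius. The bounds in (iv) improve both ends of \eqref{eq:zhao} in every dimension. Those for $R_1$ and $R_\pi$ differ by a factor less than $9$, and those for $R_2$ give $R_2\sim d^{-1/4}\sqrt\mu$ as $d\to\infty$, uniformly in $\Omega$.

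We write the coordinates of $\Phi(z)$ as matrix coefficients of products of $d$ compact operators, so that $1/R$ becomes a joint spectral radius in the spirit of \cite{RS60}. Operator realizations of noncommutative power series, and the spectral radii attached to them, are studied in \cite{AMS24,SS25}. Three of our steps follow classical models: the boundedness of normalized products of an irreducible family of matrices \cite{Bar88,Els95}, the Perron--Frobenius theory of positive maps \cite{EH78}, and the Berger--Wang formula \cite{BW92,ST00}. We prove the versions that we need. The main new point is that the operators attached to Brownian motion are irreducible and have period at most two, whatever the domain. This rules out cancellation at any single starting point.

Section~\ref{sec:transfer} introduces the operators. Section~\ref{sec:hyperbolic} locates the poles of the hyperbolic development without any symmetry of $\Omega$, and Section~\ref{sec:irreducible} proves irreducibility. Sections~\ref{sec:growth} and~\ref{sec:period} find the size of long products and of their matrix coefficients. Section~\ref{sec:explicit} contains the explicit estimates, and the theorem is proved in Section~\ref{sec:concluding}. The Appendix extends the PDE of \cite{LN15} to irregular domains.

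\section{Transfer operators for the expected signature}
\label{sec:transfer}

For a word $w=i_1\cdots i_n$ in the letters $1,\dots,d$, let $|w|=n$ and $e_w=e_{i_1}\otimes\dots\otimes e_{i_n}$, and let $\Phi_w$ be the coefficient of $e_w$ in $\Phi_n$. Put $I=\sum_ie_i\otimes e_i$. Unmarked norms of functions are $L^2(\Omega)$ norms, and $c,C$ denote positive constants that may change from line to line.

Let $G:L^2(\Omega)\to H^1_0(\Omega)$ be the inverse of $-\Delta$, so that $\|\nabla Gf\|\le\mu^{-1/2}\|f\|$. Let $\phi>0$ be the first Dirichlet eigenfunction, with $\|\phi\|=1$. The eigenvalue $\mu$ is simple because $\Omega$ is connected. By Lemma~\ref{lem:pde} in the Appendix, the functions $\Phi_w$ are smooth in $\Omega$ and satisfy
\begin{equation}\label{eq:rec}
 \Phi_\emptyset=1,\qquad\Phi_i=0,\qquad\Phi_{ijw}=G(2\partial_i\Phi_{jw}+\delta_{ij}\Phi_w).
\end{equation}

We turn this into a one-step recursion. On the complex Hilbert space $\cH=H^1_0(\Omega)\oplus L^2(\Omega;\C^d)$, with squared norm $\|\nabla f\|^2+\|g\|^2$, define
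\begin{equation}\label{eq:T}
 T_i(f,g)=\big(G(2\partial_if+g_i),\ fe_i\big),\qquad i=1,\dots,d.
\end{equation}
Set $T_w=T_{i_1}\cdots T_{i_n}$ and $T_\emptyset=1$. These operators preserve real vectors, and $\bigcap_i\ker T_i=0$. Let $P(f,g)=(f,0)$ and $J=2P-1$. An integration by parts gives
\begin{equation}\label{eq:adjoint}
 T_i^*=-JT_iJ.
\end{equation}
For real $\xi,\eta\in\cH$ we write
\[
 t_n(\eta,\xi)=\sum_{|w|=n}\langle\eta,T_w\xi\rangle\,e_w .
\]
Throughout, $k=2d$ and $\xi_0=(G1,0)$.

\begin{lemma}\label{lem:real}
Each $T_i$ is compact, and $T_w$ is of trace class if $|w|\ge k$. For every $z\in\Omega$ there are real vectors $\eta_u\in\cH$, indexed by the words of length $k$, such that
\begin{equation}\label{eq:real}
 \Phi_{k+n+2}(z)=\sum_{|u|=k}e_u\otimes t_n(\eta_u,\xi_0)\otimes I\qquad(n\ge0).
\end{equation}
\end{lemma}

\begin{proof}
The inclusion $H^1_0\to L^2$ and its adjoint $G$ have singular values $\mu_l^{-1/2}$, where $\mu_l$ are the Dirichlet eigenvalues. Comparison with a cube containing $\Omega$ gives $\mu_l\ge c\,l^{2/d}$. So $T_i$ lies in every Schatten class of exponent greater than $d$, and the first claim follows.

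By \eqref{eq:rec}, $T_i(\Phi_{jw},\Phi_we_j)=(\Phi_{ijw},\Phi_{jw}e_i)$ and $(\Phi_{ij},\Phi_je_i)=\delta_{ij}\xi_0$. Hence $\Phi_{wij}$ is $\delta_{ij}$ times the first component of $T_w\xi_0$. By interior elliptic estimates, $T_i$ maps $\cH\cap(H^{s+1}_{\rm loc}\oplus H^s_{\rm loc})$ continuously into the same space with $s+1$ in place of $s$. For $|u|=k$, Sobolev embedding then shows that the value at $z$ of the first component of $T_u\zeta$ is a bounded functional of $\zeta\in\cH$. Let $\eta_u$ represent it.
\end{proof}

The next lemma relates the $T_i$ to developments.

\begin{lemma}\label{lem:pencil}
Let $M$ be a development and $N=\sum_iM_i\otimes T_i$, acting on $X\otimes\cH$. Then $(1-N)(F,g)=(f,\gamma)$ if and only if
\begin{equation}\label{eq:pencil}
 g_i=\gamma_i+M_iF\quad(1\le i\le d),\qquad-\sum_i(\partial_i+M_i)^2F=-\Delta f+\sum_iM_i\gamma_i .
\end{equation}
In particular, $1-N$ is invertible if and only if $M$ is not resonant.
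\end{lemma}

\begin{proof}
The two components of the equation are $g_i-M_iF=\gamma_i$ and $F-G\sum_iM_i(2\partial_iF+g_i)=f$. Insert the first into the second and apply $-\Delta$. The last claim is the Fredholm alternative.
\end{proof}

We shall also use the following fact. The resolvent set of a compact operator is connected, so its resolvents and Riesz projections are norm limits of polynomials in the operator.

\section{Poles of the hyperbolic development}
\label{sec:hyperbolic}

The hyperbolic development acts on $\C^d\oplus\C$ by $M(x)(V,h)=(hx,\,x\cdot V)$. For $\lambda M$, equation \eqref{eq:resonant} reads
\begin{equation}\label{eq:hyp}
 \Delta V+2\lambda\nabla h+\lambda^2V=0,\qquad\Delta h+2\lambda\dv V+d\lambda^2h=0.
\end{equation}
Let $Q=\sum_iT_i^2$. Then $Q(f,g)=(G(2\dv p+d\,f),\,p)$ with $p=G(2\nabla f+g)$. The substitution $(f,g)=(h,\lambda V)$ shows that $\lambda^{-2}$ is an eigenvalue of $Q$ exactly when \eqref{eq:hyp} has a non-zero solution in $H^1_0$.

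\begin{lemma}\label{lem:pole}
The operator $Q$ has a real eigenvalue $\kappa_0\ge(\sqrt d-1)^2/\mu$.
\end{lemma}

\begin{proof}
Suppose first that $\Omega$ is smooth and that $\lambda M$ is not resonant for any $\lambda\in[0,\Lambda]$. We show that $(\sqrt d-1)\Lambda\le\sqrt\mu$.

By the Fredholm alternative and elliptic regularity, \eqref{eq:hyp} has a unique solution $F_\lambda=(V,h)$ with boundary value $(0,1)$. It is real and smooth on $\overline\Omega$, and it depends continuously on $\lambda\in[0,\Lambda]$ in the uniform norm. The set of $\lambda$ for which $h>|V|$ on $\overline\Omega$ is therefore open, and it contains $0$. Take $\lambda$ in this set. Let $q(F)=h^2-|V|^2$, with bilinear form $q(\cdot,\cdot)$, and let $D_i=\partial_i+\lambda M_i$. Each $M_i$ is antisymmetric for $q$, and $\sum_iD_i^2F=0$. Hence
\[
 \Delta\sqrt{q(F)}=q(F)^{-3/2}\sum_i\big(q(F)\,q(D_iF)-q(F,D_iF)^2\big)\le0
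\]
by the reversed Cauchy--Schwarz inequality for Lorentzian forms. The minimum principle gives $h\ge\sqrt{1+|V|^2}$. So the set is also closed, and it contains $\Lambda$.

Now take $\lambda=\Lambda$, and put $a=V/h$ and $b=\nabla h/h$. As in Picone's identity, multiply the second equation in \eqref{eq:hyp} by $\phi^2/h$ and integrate by parts:
\begin{align*}
 d\lambda^2&=\int(2\phi\nabla\phi-\phi^2b)\cdot(b+2\lambda a)\\
 &=\int|\nabla\phi+\lambda\phi a|^2-\int|\nabla\phi-\lambda\phi a-\phi b|^2\le(\sqrt\mu+\lambda)^2,
\end{align*}
since $|a|\le1$. This is the claimed inequality.

For general $\Omega$, take an exhaustion by smooth domains $\Omega_l$. Their first eigenvalues decrease to $\mu$. By the above, \eqref{eq:hyp} has solutions $F_l\in H^1_0(\Omega_l)$ with $\|F_l\|=1$, at parameters $\lambda_l>0$ with $\limsup_l\lambda_l\le\sqrt\mu/(\sqrt d-1)$. Testing the equation against $F_l$ bounds $\|\nabla F_l\|$. Along a subsequence, $\lambda_l\to\lambda$ and $F_l$ converges weakly in $H^1_0(\Omega)$ and strongly in $L^2$. The limit is a non-zero solution of \eqref{eq:hyp} in $\Omega$. Necessarily $\lambda\ne0$, and we take $\kappa_0=\lambda^{-2}$.
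\end{proof}

\begin{lemma}\label{lem:sector}
Every non-zero eigenvalue $\kappa$ of $Q$ satisfies $|\arg\kappa|<2\pi/3$.
\end{lemma}

\begin{proof}
Let $\kappa=\lambda^{-2}$ and let $(V,h)\in H^1_0$ be a non-zero solution of \eqref{eq:hyp}. Testing against $(\overline V,\overline h)$ gives $\alpha=2\ii\lambda\beta+\lambda^2\gamma$, where
\[
 \alpha=\|\nabla h\|^2+\|\nabla V\|^2,\qquad\beta=2\operatorname{Im}\int\nabla h\cdot\overline V,\qquad\gamma=d\|h\|^2+\|V\|^2 .
\]
We have $|\beta|\le2\|\nabla h\|\|V\|$. By Plancherel's theorem $\|\dv V\|\le\|\nabla V\|$, so an integration by parts also gives $|\beta|\le2\|h\|\|\nabla V\|$. Multiplying the two bounds yields $\beta^2\le\alpha\gamma/\sqrt d$. Thus $\gamma\lambda=-\ii\beta\pm\sqrt{\alpha\gamma-\beta^2}$ with a real square root, and
\[
 \cos\arg\kappa=1-\frac{2\beta^2}{\alpha\gamma}\ge1-\sqrt2>-\frac12.\qedhere
\]
\end{proof}

\section{Irreducibility of the transfer operators}
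\label{sec:irreducible}

Let $\cW$ be the ultraweak closure of the span of all the $T_w$. Let $\cW_\ev$ be the ultraweak closure of the span of those with $|w|$ even. Both are unital algebras.

\begin{lemma}\label{lem:P}
The projection $P$ belongs to $\cW_\ev$. Consequently $\cW_\ev$ and $\cW$ are von Neumann algebras.
\end{lemma}

\begin{proof}
Let $\sigma_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\sigma_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For real $t$ with $|t|\ge1$, let $N_t=\ii t(\sigma_1\otimes T_1+\sigma_2\otimes T_2)$. The second equation in \eqref{eq:pencil} becomes
\begin{equation}\label{eq:pauli}
 -\Delta F-2\ii t(\sigma_1\partial_1+\sigma_2\partial_2)F+2t^2F=-\Delta f+\ii t(\sigma_1\gamma_1+\sigma_2\gamma_2).
\end{equation}
Since the $\sigma_j$ anticommute, $\|(\sigma_1\partial_1+\sigma_2\partial_2)F\|\le\|\nabla F\|$. Test \eqref{eq:pauli} against $F$ and use $x^2-2xy+2y^2\ge(x^2+y^2)/3$. This gives
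\[
 \|\nabla F\|+|t|\,\|F\|\le C(\|\nabla f\|+\|\gamma\|)
\]
with $C$ independent of $t$. So $(1-N_t)^{-1}$ exists and is bounded uniformly in $t$.

Fix $(f,\gamma)$ and let $|t|\to\infty$. Then $F\to0$ weakly in $H^1_0$. Dividing \eqref{eq:pauli} by $t$ shows that $tF\to\frac\ii2(\sigma_1\gamma_1+\sigma_2\gamma_2)$ in distributions, hence weakly in $L^2$. Therefore
\[
 g_j\to\gamma_j-\tfrac12\sigma_j(\sigma_1\gamma_1+\sigma_2\gamma_2)\quad\text{weakly for }j=1,2,
\]
while $g_j=\gamma_j$ for $j>2$.

View $(1-N_t^2)^{-1}=\frac12\big((1-N_t)^{-1}+(1-N_{-t})^{-1}\big)$ as a $2\times2$ matrix of operators on $\cH$. It is a norm limit of polynomials in $N_t^2$, so its entries lie in $\cW_\ev$. Since $(\sigma_j\sigma_l)_{11}=\delta_{jl}$, its top left entry converges boundedly and weakly to the operator
\[
 D(f,\gamma)=\big(0,\ (\tfrac12\gamma_1,\tfrac12\gamma_2,\gamma_3,\dots,\gamma_d)\big).
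\]
Hence $P=(1-D)(1-2D)\in\cW_\ev$. Both algebras now contain $J$, so they are self-adjoint by \eqref{eq:adjoint}.
\end{proof}

\begin{lemma}\label{lem:irr}
The only closed subspaces invariant under all the $T_i$ are $0$ and $\cH$. Moreover, $\cW=\cB(\cH)$.
\end{lemma}

\begin{proof}
Let $\cM$ be such a subspace. By Lemma~\ref{lem:P}, both $\cM$ and $\cM^\perp$ are invariant under $\cW$. Identify $H^1_0$ with $P\cH$. The algebra $\cW$ contains $PT_1(1-P)T_1P$, which is $G$ restricted to $H^1_0$. So it contains $\lim_m(\mu G)^m$, the orthogonal projection onto $\C\phi$. It follows that $\phi$ lies in $\cM$ or in $\cM^\perp$. By symmetry, it suffices to show that $\phi\in\cM$ implies $\cM=\cH$.

For $\theta\in\R^d$ we have $\sum_i(\partial_i+\theta_i)^2=e^{-\theta\cdot x}\Delta\,e^{\theta\cdot x}$. Lemma~\ref{lem:pencil} then shows that $1-\sum_i\theta_iT_i$ is invertible and that, on $H^1_0$,
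\[
 G_\theta:=e^{-\theta\cdot x}G\,e^{\theta\cdot x}=P\Big(1-\sum_i\theta_iT_i\Big)^{-1}G .
\]
Hence $\cM$ contains
\[
 \lim_{m\to\infty}(\mu G_\theta)^m\phi=\Big(\int e^{\theta\cdot x}\phi^2\Big)e^{-\theta\cdot x}\phi .
\]
The exponentials span a dense subspace of $C^1$ on any closed ball. So $\cM$ contains $\chi\phi$ for every $\chi\in C_c^\infty(\Omega)$. As $\phi$ is smooth and positive, $\cM$ contains $C_c^\infty(\Omega)$, and hence $H^1_0$. It also contains $(1-P)T_i(f,0)=(0,fe_i)$ for all $f\in H^1_0$ and all $i$. Thus $\cM=\cH$.

The commutant of $\cW$ is therefore trivial, and the bicommutant theorem gives $\cW=\cB(\cH)$.
\end{proof}

\section{Growth of long products}
\label{sec:growth}

Fix admissible norms. For a real tensor $\varphi=\sum_{|w|=n}\varphi_we_w$, put $T(\varphi)=\sum_w\varphi_wT_w$. Define
\[
 a_n=\max_{\|\varphi\|_*\le1}\|T(\varphi)\|=\sup_{\xi,\eta}\|t_n(\eta,\xi)\|,\qquad\frac1R=\limsup_{n\to\infty}a_n^{1/n},
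\]
where $\xi,\eta$ range over the real unit vectors. We have $a_n\le(\sum_i\|e_i\|\|T_i\|)^n$, so $R>0$. Since $Q^m=T(I^{\otimes m})$, Lemma~\ref{lem:pole} gives $\kappa_0^m\le\|I\|_*^ma_{2m}$, and so
\begin{equation}\label{eq:upperR}
 R\le\frac{\sqrt{\|I\|_*\,\mu}}{\sqrt d-1}.
\end{equation}
Choose a maximizer $\varphi^{(n)}$ in the definition of $a_n$, and set
\[
 A_n=R^nT(\varphi^{(n)}),\qquad b_n=\|A_n\|=R^na_n .
\]

\begin{lemma}\label{lem:growth}
There are $c,C>0$ such that $c\le b_n\le C$ for all $n$. The operators $A_n$ lie in a norm-compact set.
\end{lemma}

\begin{proof}
For the lower bound, let $|w|=k$ and write $T_w=\sum_ls_{w,l}\langle\eta_{w,l},\cdot\rangle\xi_{w,l}$ with real unit vectors and $\sum_l|s_{w,l}|<\infty$. Then
\[
 t_{n+k+m}(\eta,\xi)=\sum_{|w|=k}\sum_ls_{w,l}\;t_n(\eta,\xi_{w,l})\otimes e_w\otimes t_m(\eta_{w,l},\xi),
\]
so $b_{n+k+m}\le C_0b_nb_m$. If $C_0b_m\le1/2$ for some $m$, then $b_n$ decays exponentially, contrary to $\limsup b_n^{1/n}=1$. Hence $b_m>1/(2C_0)$ for all $m$.

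For the upper bound, separate the first and last letters. For $n\ge2$ this gives
\begin{equation}\label{eq:sandwich}
 A_n=\sum_{i,j}T_iZ_{ij}T_j\qquad\text{with }\|Z_{ij}\|\le C_1b_{n-2}.
\end{equation}
The closure $\cK$ of $\{\sum T_iZ_{ij}T_j:\|Z_{ij}\|\le C_1\}$ is norm-compact, as one sees by approximating the $T_i$ by operators of finite rank. If $A,A'\in\cK$ have norm one, then $AT_uA'\ne0$ for some word $u$, by Lemma~\ref{lem:irr}. By compactness, there are $L$ and $c_0>0$ such that $\max_{|u|\le L}\|AT_uA'\|\ge c_0$ for all such pairs.

Let $b_n^*=\max_{m\le n}b_m$, and call $n\ge2$ a \emph{record} if $b_n=b_n^*$. For a record, \eqref{eq:sandwich} gives $A_n/b_n\in\cK$. Moreover,
\[
 A_nT_uA_m=R^{n+m}\,T(\varphi^{(n)}\otimes e_u\otimes\varphi^{(m)}).
\]
So there is $c_1>0$ such that $b^*_{n+m+L}\ge c_1b_nb_m$ for any two records $n,m$. If $(b_n)$ were unbounded, we could fix a record $m$ with $c_1b_m\ge2$. For $n\ge m$, applying the inequality to the last record not exceeding $n$ would give $b^*_{n+m+L}\ge2b_n^*$. This contradicts $\limsup b_n^{1/n}=1$.

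Thus $(b_n)$ is bounded, and the compactness claim follows from \eqref{eq:sandwich}.
\end{proof}

\begin{lemma}\label{lem:BW}
For the projective norm, $R=\inf\{\|M\|:M\text{ is resonant}\}$.
\end{lemma}

\begin{proof}
Let $M$ be resonant, so that $N=\sum_iM_i\otimes T_i$ has the eigenvalue $1$. In a basis of $X$, the entries of $N^n$ have the form $T(\varphi)+\ii T(\psi)$ with $\|\varphi\|_*,\|\psi\|_*\le C\|M\|^n$. Hence $1\le C\|M\|^na_n$ for all $n$, and $\|M\|\ge R$.

Conversely, let $\psi$ be a tensor of degree $m\ge1$ with $\|\psi\|_*\le1$, and suppose that $T(\psi)\zeta=\kappa\zeta$ with $\kappa\neq0$ and $\zeta\ne0$. Let $X_0=\bigoplus_{j<m}(\R^d)^{\otimes j}$, normed by the sum of the projective norms. For $a$ of degree $j$, define
\[
 M(x)a=x\otimes a\quad\text{if }j<m-1,\qquad M(x)a=\langle\psi,x\otimes a\rangle1\quad\text{if }j=m-1.
\]
Complexify $X_0$ with the norm $\|a+\ii b\|=\sup_\theta\|a\cos\theta-b\sin\theta\|$. Then $\|M\|\le1$ and
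\[
 N^m(1\otimes\zeta)=1\otimes T(\psi)\zeta=\kappa(1\otimes\zeta).
\]
So $N$ has an eigenvalue $1/\lambda$ with $|\lambda|=|\kappa|^{-1/m}$, and $\lambda M$ is resonant. The infimum is therefore at most $|\kappa|^{-1/m}$.

It remains to find large eigenvalues. By Lemma~\ref{lem:growth}, a subsequence of $(A_n)$ converges to some $A\ne0$. The ranges of the $T_v$ with $|v|=k$ span a dense subspace, because $\bigcap_i\ker T_i^*=0$. So $AT_v$ is a non-zero trace class operator for some such $v$. Since $\cW=\cB(\cH)$, there is a word $u=vv'$ with $\tr(AT_u)\ne0$. By Lidskii's theorem, which equates the trace with the sum of the eigenvalues, $AT_u$ has a non-zero eigenvalue. Isolated eigenvalues persist under small perturbations. So along the subsequence, $T(\varphi^{(n)}\otimes e_u)=R^{-n}A_nT_u$ eventually has an eigenvalue of modulus at least $cR^{-n}$. The infimum is then at most $(R^n/c)^{1/(n+|u|)}$, which tends to $R$.
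\end{proof}

\section{The period is at most two}
\label{sec:period}

Lemma~\ref{lem:growth} concerns the largest matrix coefficient at each level. To control a given coefficient, we must exclude oscillations in $n$. Let $R_2$ be the value of $R$ for the Hilbert--Schmidt norm, and define a positive map on $\cB(\cH)$ by
\[
 \cE(Z)=R_2^2\sum_iT_iZT_i^* .
\]
It is compact, for the same reason as $\cK$. Writing $\xi\xi^*$ for the operator $\langle\xi,\cdot\rangle\xi$, we have
\begin{equation}\label{eq:HS}
 \langle\eta,\cE^n(\xi\xi^*)\eta\rangle=R_2^{2n}\|t_n(\eta,\xi)\|_2^2 .
\end{equation}
The operator $\cE^k(1)$ is real, positive and of trace class. Expanding it in eigenvectors and using Lemma~\ref{lem:growth}, we see that $\|\cE^n(1)\|$ is bounded. It is also bounded below, by \eqref{eq:HS} and the same lemma. By positivity, $\|\cE^n\|\le2\|\cE^n(1)\|$. So $\cE$ is power bounded and has spectral radius $1$.

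\begin{lemma}\label{lem:period}
There are maps $\Pi_\pm$ and $\theta<1$ such that $\cE^n=\Pi_++(-1)^n\Pi_-+O(\theta^n)$ in norm.
\end{lemma}

\begin{proof}
As $\cE$ is compact and power bounded, it suffices to exclude eigenvalues $\omega$ with $|\omega|=1$ and $\omega^2\ne1$. Suppose that $\cE(Y)=\omega Y$ for such an $\omega$, with $\|Y\|=1$. Let $\widetilde T_i=T_i\oplus\omega T_i$ on $\cH\oplus\cH$.

We first show that the only closed subspaces invariant under the $\widetilde T_i$ are $0$, $\cH\oplus0$, $0\oplus\cH$ and $\cH\oplus\cH$. Some term of the sequence $\kappa_0,\overline\omega^2\kappa_0,\overline\omega^4\kappa_0,\dots$ has its argument in $[2\pi/3,4\pi/3]$. By Lemmas~\ref{lem:pole} and~\ref{lem:sector}, $Q$ therefore has an eigenvalue $\kappa\ne0$ that is not an eigenvalue of $\omega^2Q$. The Riesz projection of $\sum_i\widetilde T_i^2=Q\oplus\omega^2Q$ at $\kappa$ has the form $E\oplus0$ with $E\ne0$, and it preserves every closed invariant subspace $\cM$. If $\cM\subset0\oplus\cH$, we conclude by Lemma~\ref{lem:irr}. Otherwise the image of $\cM$ in the first summand is dense, by that lemma, so $(E\oplus0)\cM\ne0$. Thus $\cM$ meets $\cH\oplus0$ non-trivially, and hence contains it. Then $\cM=\cH\oplus\cM'$ with $\cM'$ invariant, and the claim follows.

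Let $\widetilde\cE(Z)=R_2^2\sum_i\widetilde T_iZ\widetilde T_i^*$. It acts on the four blocks of $Z$ by $\cE$, $\overline\omega\cE$, $\omega\cE$ and $\cE$. So it is compact and power bounded, and it fixes
\[
 Z_0=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix}.
\]
The Ces\`aro means of its powers converge to a positive projection $\Pi$ onto its fixed points. The fixed point $W=\Pi(1)$ is compact and block diagonal, and $\pm Z_0\le W$. Since $Z_0$ is not positive, there is a largest $s$ such that $Z:=W+sZ_0\ge0$, and $s\ge1$.

From $R_2^2\widetilde T_iZ\widetilde T_i^*\le Z$ it follows that $\ran Z$ is invariant under the $\widetilde T_i$. As $Z$ has a non-zero off-diagonal block, this subspace must be $\cH\oplus\cH$. So $Z$ is injective. Then
\[
 W\le CZ+\tfrac12\qquad\text{for some }C>0.
\]
Indeed, otherwise there are unit vectors $\zeta_l$ with $\langle\zeta_l,Z\zeta_l\rangle\to0$ and $\langle\zeta_l,W\zeta_l\rangle>1/2$. The first property forces $\zeta_l\to0$ weakly, and the second then contradicts the compactness of $W$. Applying $\Pi$ gives $W\le CZ+W/2$. Hence $Z\ge W/(2C)\ge-Z_0/(2C)$, which contradicts the maximality of $s$.
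\end{proof}

We return to arbitrary admissible norms, and keep $\cE$ as above.

\begin{lemma}\label{lem:lower}
Let $\xi,\eta$ be real, and suppose that $\langle\eta,T_w\xi\rangle\ne0$ for some word $w$ of even length. Then $R^n\|t_n(\eta,\xi)\|\ge c>0$ for all large even $n$.
\end{lemma}

\begin{proof}
Let $\cE'(Z)=R_2^2\sum_iT_i^*ZT_i$. By \eqref{eq:adjoint}, $\cE'(Z)=J\cE(JZJ)J$. Lemma~\ref{lem:period} allows us to define, for $j=0,1$,
\[
 Z_j=\lim_m\cE^{2m+j}(\xi\xi^*),\quad Z_j'=\lim_m(\cE')^{2m+j}(\eta\eta^*),\quad\cN_j=\ran Z_j,\quad\cN_j'=\ran Z_j' .
\]
Since $\cE(Z_j)=Z_{1-j}$, we have $T_i\cN_j\subset\cN_{1-j}$. Likewise $T_i^*\cN_j'\subset\cN_{1-j}'$.

We claim that $\xi\in\cN_0$. The vectors $\zeta$ with $\cE^n(\zeta\zeta^*)\to0$ form a closed subspace, because $\cE$ is positive and power bounded. This subspace is invariant, because $R_2^2T_i\zeta(T_i\zeta)^*\le\cE(\zeta\zeta^*)$. It is not $\cH$: otherwise, $\cE(1)$ being compact, we would have $\cE^n(1)\to0$. So it is $0$. Now let $p$ be the orthogonal projection onto $\cN_0^\perp$. It commutes with $\cW_\ev$, by Lemma~\ref{lem:P}. For $\zeta=p\xi$ we get $\cE^{2m}(\zeta\zeta^*)\to pZ_0p=0$. Hence $p\xi=0$, as claimed. Conjugating by $J$ gives $\eta\in\cN_0'$ in the same way.

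Suppose that $R^{n_l}\|t_{n_l}(\eta,\xi)\|\to0$ along even integers $n_l\to\infty$. For $m\ge1$, let $A^{(m)}$ be a limit point of $(A_{n_l-4m})_l$. If $|u|+|v|=4m$, then
\[
 \langle\eta,T_uA_{n_l-4m}T_v\xi\rangle=R^{n_l-4m}\big\langle e_u\otimes\varphi^{(n_l-4m)}\otimes e_v,\ t_{n_l}(\eta,\xi)\big\rangle\to0,
\]
so $\langle\eta,T_uA^{(m)}T_v\xi\rangle=0$. Taking $|u|=2m+j$ and $|v|=2m-j$ gives
\[
 (\cE')^{2m+j}(\eta\eta^*)\;A^{(m)}\;\cE^{2m-j}(\xi\xi^*)=0\qquad(j=0,1).
\]
By Lemma~\ref{lem:growth}, the $A^{(m)}$ have a limit point $A\ne0$ in norm. It lies in $\cW_\ev$ and satisfies $Z_j'AZ_j=0$ for $j=0,1$. Therefore
\[
 \cI=\{A\in\cW_\ev:\ A\cN_j\perp\cN_j'\text{ for }j=0,1\}
\]
is non-zero. It is a weakly closed two-sided ideal of the von Neumann algebra $\cW_\ev$. Such an ideal equals $q\cW_\ev$ for a central projection $q$, and $\ker q$ is the common kernel of its elements.

The ideal is also stable under $A\mapsto T_iAT_{i'}$. If $\zeta\in\ker q$ and $A\in\cI$, then $T_iAT_{i'}\zeta=0$ for all $i$, whence $AT_{i'}\zeta=0$. So $\ker q$ is invariant under every $T_{i'}$. Since $q\ne0$, Lemma~\ref{lem:irr} gives $q=1$. Thus $T_w\in\cI$ for every word $w$ of even length. As $\xi\in\cN_0$ and $\eta\in\cN_0'$, this contradicts the hypothesis.
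\end{proof}

\section{Explicit estimates}
\label{sec:explicit}

\begin{lemma}\label{lem:integrated}
The sum $\sum_n\lambda^{pn}\int_\Omega\|\Phi_n(z)\|_p^p\,dz$, with $\lambda>0$, is finite in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $p=1$ and $\lambda<(\sqrt2-1)\sqrt{\mu/d}$;
\item $p=2$ and $\lambda<\sqrt\mu\big/\big(1+\sqrt{1+\sqrt d}\big)$;
\item $p=2$ and $\lambda<2\sqrt\mu/(1+\sqrt d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_n=(\sum_{|w|=n}\|\nabla\Phi_w\|^p)^{1/p}$. The integral at level $n\ge1$ is at most $Cx_n^p$. By \eqref{eq:rec} and the inequalities of Minkowski, H\"older and Poincar\'e,
\[
 x_n\le2d^{1/p-1/2}\mu^{-1/2}x_{n-1}+d^{1/p}\mu^{-1}x_{n-2}\qquad(n\ge3).
\]
So $x_n=O((r/\sqrt\mu)^n)$, where $r$ is the positive root of $r^2=2d^{1/p-1/2}r+d^{1/p}$. This gives (a) and (b).

For (c), let $L_i$ be left multiplication by $e_i$ on the tensor algebra truncated at level $m\ge2$, with the Hilbert--Schmidt inner product. By \eqref{eq:rec}, the function $U=\sum_{n=2}^m\lambda^n\Phi_n$ lies in $H^1_0$ and solves $-\sum_i(\partial_i+\lambda L_i)^2U=\lambda^2I$. Split $L_i=H_i+K_i$ into its symmetric and antisymmetric parts. Testing against $U$ gives
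\[
 \sum_i\|(\partial_i+\lambda K_i)U\|^2-\lambda^2\sum_i\|H_iU\|^2\le C\|U\|,
\]
with $C$ independent of $m$. The diamagnetic inequality $|\partial_i|U||\le|(\partial_i+\lambda K_i)U|$ bounds the first sum below by $\mu\|U\|^2$. Since $\sum_iL_i^*L_i\le d$ and $\sum_iL_iL_i^*\le1$, the second sum is at most $\frac14(1+\sqrt d)^2\|U\|^2$. So $\|U\|$ is bounded uniformly in $m$.
\end{proof}

\begin{lemma}\label{lem:disc}
The planar unit disc has a resonant development of norm less than $2.53$.
\end{lemma}

\begin{proof}
On Euclidean $\C^2$, take
\[
 M(x)=\begin{pmatrix}0&x_1+\ii x_2\\x_1-\ii x_2&0\end{pmatrix},
\]
so that $\|M\|=1$. With $\mathcal D=\sum_iM_i\partial_i$, equation \eqref{eq:resonant} for $\lambda M$ is $(\mathcal D^2+2\lambda\mathcal D+2\lambda^2)F=0$. In polar coordinates, the smooth function $F_s=(J_0(sr),\,\ii J_1(sr)e^{-\ii\theta})$ satisfies $\mathcal DF_s=\ii sF_s$, where $J_0,J_1$ are Bessel functions. It solves the equation when $s=s_\pm:=(\ii\pm1)\lambda$. For $\lambda\ne0$ these two solutions are independent, and a non-trivial combination of them vanishes on the circle if
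\[
 J_1(s_+)J_0(s_-)-J_1(s_-)J_0(s_+)=0 .
\]
Multiply out the Bessel series, using that $\sum_m(-1)^m\binom nm\binom{n+1}{n-m}=(-1)^{\lfloor n/2\rfloor}\binom n{\lfloor n/2\rfloor}$ is the coefficient of $x^n$ in $(1-x^2)^n(1+x)$. The left-hand side becomes $\lambda\,\delta(\lambda^2/2)$, where
\[
 \delta(y)=\sum_{n\ge0}\frac{(-y)^n}{\lfloor n/2\rfloor!\,\lceil n/2\rceil!\,(n+1)!}=1-\frac y2+\frac{y^2}6-\frac{y^3}{48}+\frac{y^4}{480}-\cdots .
\]

Let $y_0=1.8+2.6\,\ii$, so that $|y_0|^2=10$. The terms with $n\le7$ contribute $-0.0042-0.0041\,\ii$ to $\delta(y_0)$, rounded to four decimals. They contribute $0.108+0.374\,\ii$ to $\delta'(y_0)$, rounded to three. The remaining terms contribute less than $6\cdot10^{-5}$ and $2\cdot10^{-4}$ in modulus. Hence $|\delta(y_0)|<0.0061$ and $|\delta'(y_0)|>0.38$. Summing absolute values gives $|\delta''(y)|<1.1$ for $|y|\le3.2$. On the circle $|y-y_0|=0.02$ we therefore have
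\[
 |\delta(y)-\delta'(y_0)(y-y_0)|<0.0064<0.0076<|\delta'(y_0)(y-y_0)| .
\]
By Rouch\'e's theorem, $\delta$ has a zero inside this circle. The corresponding $\lambda$ satisfies $|\lambda|^2\le2(\sqrt{10}+0.02)<2.53^2$.
\end{proof}

\section{Concluding}
\label{sec:concluding}

\begin{proof}[Proof of the theorem]
Let $R$ be as in Section~\ref{sec:growth}. Its definition does not involve $z$. By \eqref{eq:real} and admissibility,
\begin{equation}\label{eq:compare}
 c\max_{|u|=k}\|t_n(\eta_u,\xi_0)\|\le\|\Phi_{k+n+2}(z)\|\le C\max_{|u|=k}\|t_n(\eta_u,\xi_0)\|
\end{equation}
with constants independent of $n$.

(i) The upper bound, for all $n$, follows from \eqref{eq:compare} and Lemma~\ref{lem:growth}. The symmetric part of $\Phi_n(z)$ is $\E^z[(B_\tau-z)^{\otimes n}]/n!$, so $\Phi_n(z)\ne0$ for every even $n$. In particular, $\langle\eta_u,\xi_0\rangle\ne0$ for some $u$. Lemma~\ref{lem:lower} gives the lower bound for large even $n$, and decreasing $c(z)$ covers the other even $n$.

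Suppose that $\Phi_n(z)\ne0$ for some odd $n>k+2$. Then $\langle\eta_u,T_wT_i\xi_0\rangle\ne0$ for some $u$, some letter $i$ and some word $w$ of even length. Apply Lemma~\ref{lem:lower} to $\eta_u$ and $T_i\xi_0$, and use $\|t_m(\eta_u,T_i\xi_0)\|\le\|e_i\|_*\|t_{m+1}(\eta_u,\xi_0)\|$. This gives the lower bound for all large odd $n$.

Suppose instead that $\Phi_n(z)=0$ for all large odd $n$. Let $\nu$ be the law of $B_\tau-z$ and $\check\nu$ its reflection in the origin. For large $m$, all moments of the compactly supported signed measure $|x|^{2m}(\nu-\check\nu)$ vanish. Hence $\nu=\check\nu$.

(ii) By \eqref{eq:real} and \eqref{eq:HS},
\[
 R_2^{2n}\|\Phi_{k+n+2}(z)\|_2^2=d\sum_{|u|=k}\langle\eta_u,\cE^n(\xi_0\xi_0^*)\eta_u\rangle .
\]
The convergence follows from Lemma~\ref{lem:period}. The formula for $R_2$ restates that $\cE$ has spectral radius $1$.

(iii) This is Lemma~\ref{lem:BW}.

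(iv) The upper bounds are \eqref{eq:upperR}, since $\|I\|_*$ equals $1$ for the projective norm and $\sqrt d$ for the Hilbert--Schmidt norm. We have $R_1\le R_\pi$ because $\|\cdot\|_\pi\le\|\cdot\|_1$. If the sum in Lemma~\ref{lem:integrated} is finite, then $\lambda^n\|\Phi_n(z)\|_p$ is bounded for almost every $z$, and (i) gives $R_p\ge\lambda$. Cases (a) and (b) yield the lower bounds.

(v) The upper bound follows from (iii) and Lemma~\ref{lem:disc}. At level $n$ we have $\|\cdot\|_\pi\le\|\cdot\|_1\le2^{n/2}\|\cdot\|_2$, so $R_\pi\ge R_2/\sqrt2$. For the disc, $\sqrt\mu>2.404$ is the first zero of $J_0$. Case (c) of Lemma~\ref{lem:integrated} gives $R_\pi\ge2\sqrt\mu/(2+\sqrt2)>1.40$.
\end{proof}

\begin{remark}
If $\Omega$ is symmetric about $z$, all odd levels of $\Phi(z)$ vanish. So the parity distinction in (i) cannot be removed. The assumption $d\ge2$ is also necessary, since for $d=1$ the signature is the exponential of a bounded increment.
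\end{remark}

\begin{remark}
Parts (ii) and (iii) characterize the radius exactly, but we have not found a closed form for it, even for the disc. We also do not know whether the infimum in (iii) is attained, or whether $R_\pi^{2n}\|\Phi_{2n}(z)\|_\pi$ converges.
\end{remark}

\section{Appendix}
\label{sec:appendix}

We use the following result of Lyons and Ni \cite[Section 3]{LN15}; see also \cite[Section 3]{LN22}. On a smooth bounded domain, $\Phi_\emptyset=1$ and $\Phi_i=0$, and the remaining coordinates are the classical solutions of
\[
 -\Delta\Phi_{ijw}=2\partial_i\Phi_{jw}+\delta_{ij}\Phi_w
\]
with boundary value zero.

\begin{lemma}\label{lem:pde}
On any bounded domain, the functions $\Phi_w$ are well defined, are smooth in $\Omega$, and satisfy \eqref{eq:rec}.
\end{lemma}

\begin{proof}
Let $S^w_t$ be the iterated integral with index $w$ up to time $t$. In It\^o form,
\[
 dS^{wji}_t=S^{wj}_t\,dB^i_t+\tfrac12\delta_{ij}S^w_t\,dt .
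\]
Since $\tau$ has moments of all orders, the Burkholder--Davis--Gundy and H\"older inequalities show by induction that $\sup_{t\le\tau}|S^w_t|$ has moments of all orders.

Let $\Omega_l$ be an exhaustion of $\Omega$ by smooth domains, with exit times $\tau_l$, Green operators $G_l$ and expected signatures $\Phi^l$. Then $\tau_l\uparrow\tau$, and dominated convergence gives $\Phi^l_w(z)\to\Phi_w(z)$ at every $z\in\Omega$.

On the other hand, for $f\in L^2(\Omega)$ the function $G_lf$, extended by zero, is the orthogonal projection of $Gf$ onto $H^1_0(\Omega_l)$. So $G_lf_l\to Gf$ in $H^1_0(\Omega)$ whenever $f_l\to f$ in $L^2(\Omega)$. By induction on $|w|\ge1$, the functions $\Phi^l_w$ converge in $H^1_0(\Omega)$ to the solution of the recursion \eqref{eq:rec}. By interior elliptic estimates and the same induction, they converge locally uniformly with all their derivatives. The two limits therefore agree at every point.
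\end{proof}

\end{document}
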